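\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Beta}{\mathrm{Beta}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\bf The $\Lambda$-Coalescents of Branching Populations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sample individuals uniformly from one generation of a Galton--Watson process whose offspring laws are arbitrary, may change at each generation and may be random. We determine all the $\Lambda$-coalescents that are limits of such genealogies. If the population is conditioned on survival and the time scale does not depend on it, the only one is the Bolthausen--Sznitman coalescent. Kingman's coalescent is excluded by an inequality involving four individuals. If arbitrary time changes are allowed, one obtains exactly Kingman's coalescent and the $\Beta(a,b)$-coalescents with $b\geq1$ and $a+b\leq2$. For size-biased populations this triangle becomes the strip $1\leq a+b\leq2$, whose edges are the two families previously derived from stable continuous-state branching processes. The proofs express the law of a branching genealogy through the iterated integrals of a random increasing path.
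\end{abstract}
\textbf{Keywords:} Branching processes, $\Lambda$-coalescents, Beta-coalescents, genealogy, varying environment, flow of subordinators.

\section*{Introduction}

Most of what is known about neutral genealogies comes from two families of models. In the first one the population size is held fixed. The limiting genealogies were classified by M\"ohle and Sagitov \cite{MS01}, and those without simultaneous mergers are the $\Lambda$-coalescents of Pitman \cite{Pit99} and Sagitov \cite{Sag99}. In the second one individuals reproduce independently and the size fluctuates. The purpose of this article is to find which $\Lambda$-coalescents belong to both families.

Several examples are known. Bertoin and Le Gall \cite{BLG00} identified the genealogy of Neveu's continuous-state branching process (CSBP) with the Bolthausen--Sznitman coalescent. The genealogy of Feller's diffusion is Kingman's coalescent up to a random time change, see Donnelly and Kurtz \cite{DK99}. Birkner et al.\ \cite{B05} obtained in the same way the $\Beta(2-\alpha,\alpha)$-coalescent from the $\alpha$-stable CSBP, see also Berestycki et al.\ \cite{BBS07}. Foucart and H\'enard \cite{FH13} found the $\Beta(2-\alpha,\alpha-1)$-coalescent in the stable CSBP conditioned never to die out. Recently, Harris, Johnston and Pardo \cite{HJP26} found the $\Beta(2-\alpha,\alpha)$-coalescent with $\alpha<1$ in the scaling limit of a Galton--Watson process near its explosion. For a general $\Lambda$, Berestycki et al.\ \cite{BBL14} gave a coupling with a CSBP, which holds only at small times.

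The closest result in the converse direction is also in \cite{B05}. Among time-homogeneous CSBPs, only the stable ones have type frequencies that become Markovian after a time change by an additive functional of the size. This statement concerns one process and one kind of time change. It leaves open whether other coalescents can be reached through limits, through reproduction laws that vary in time, or through other clocks.

Later work has therefore described branching genealogies by other means. Foucart, Ma and Mallein \cite{FMM19} sampled a flow of subordinators along a Poisson process and obtained Markovian but non-exchangeable coalescents. Harris et al.\ \cite{HJR20,HJP24}, Johnston \cite{Joh19}, Lambert \cite{Lam18} and Johnston and Lambert \cite{JL23} studied uniform samples, whose genealogies are exchangeable but in general not Markovian.

We make no assumption on the reproduction laws or on the way they vary. The population is biased by $Z^\gamma$, where $Z$ is its size at the sampling time and $0\le\gamma\le1$. Thus $\gamma=0$ is conditioning on survival and $\gamma=1$ is size-biasing. Theorems~\ref{thm:tree} and~\ref{thm:time} list, for each $\gamma$, all the $\Lambda$-coalescents with $\Lambda(\{1\})=0$ that occur in the limit. For the two extreme values the lists are as follows.
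\begin{center}
\begin{tabular}{c|c|c}
 & time scale independent of the population & arbitrary time change\\ \hline
$\gamma=0$ & Bolthausen--Sznitman & Kingman; $\Beta(a,b)$, $b\geq1$, $a+b\leq2$\\
$\gamma=1$ & $\Beta(1,b)$, $b\leq1$ & Kingman; $\Beta(a,b)$, $1\leq a+b\leq2$
\end{tabular}
\end{center}
All the examples above lie on the edges of the last strip. We show that its interior is attained as well, and that nothing else is. In particular, Kingman's coalescent in its own time scale is not a limit of branching genealogies.

We start from the Poissonization formula of \cite{Joh19,JL23}, which is the counterpart for uniform samples of the Poisson boxes of \cite{FMM19}. It exhibits the probability of a tree as a moment of non-negative random variables, with one factor per merger. In the binary case this is the representation of \cite{HJR20,Lam18} by conditionally i.i.d.\ merger times. Once the times are forgotten, these moments become the expected iterated integrals, in the sense of Chen \cite{Che57}, of a random increasing path. We show that the Markov property of a $\Lambda$-coalescent makes the correlations of this path explicit. Their symmetry forces $\Lambda$ to be a Beta law, and their positivity gives the constraints on $(a,b)$. The converse uses stable flows perturbed by random translations, together with Lamperti's time change \cite{Lam72} as in \cite{B05}.

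Beta-coalescents also appear when a branching population is reduced to a fixed size at each generation, see Schweinsberg \cite{Sch03}. Huillet \cite{Hui14} obtained a two-parameter Beta family by biasing such a model. These models do not have the branching property. We also stress that our sampling time does not depend on the population, whereas that of \cite{B05} does, so the theorem of \cite{B05} is not a special case of ours.

Section~\ref{sec:gen} contains the definitions and Section~\ref{sec:mom} the moment formula. The classification up to time change is stated in Section~\ref{sec:tree}, where its conditions are shown to be necessary. Their sufficiency is proved in Section~\ref{sec:con}. Section~\ref{sec:time} deals with coalescents in their own time scale, and Section~\ref{sec:ex} with examples.

\paragraph{Notation.} We write $[n]=\{1,\dots,n\}$ and $(x)_k=x(x+1)\cdots(x+k-1)$, with $(x)_0=1$. The integral of $F$ against a measure $\M$ is denoted by $\M[F]$.

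\section{Generalities on coalescents and branching populations}\label{sec:gen}

We first recall the $\Lambda$-coalescents, and then define the populations and the limits under study.

\subsection{$\Lambda$-coalescents}

Throughout, $\Lambda$ is a probability measure on $[0,1)$. When the $\Lambda$-coalescent has $n$ blocks, $k$ given blocks merge at rate
\[
\lambda_{n,k}=\int x^{k-2}(1-x)^{n-k}\Lambda(\dd x).
\]
Note that $\lambda_{n,2}>0$. The total rate $\lambda_n=\sum_{k}\binom nk\lambda_{n,k}$ satisfies, by consistency,
\begin{equation}\label{eq:incr}
\lambda_1=0,\qquad \lambda_{n+1}-\lambda_n=n\lambda_{n+1,2}.
\end{equation}

A \emph{history} on $[n]$ is a sequence of strictly coarser and coarser partitions, going from the singletons to the partition with one block. The history of a coalescent is the sequence of the states it visits. It is the part of the coalescent which is not affected by time changes. A history is \emph{simple} if each step merges a single group of blocks. If these groups have sizes $k_1,\dots,k_\ell$, there are $n_i=1+\sum_{j\geq i}(k_j-1)$ blocks before the $i$th step, and the $\Lambda$-coalescent has this history with probability
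\begin{equation}\label{eq:hist}
\prod_{i=1}^\ell \frac{\lambda_{n_i,k_i}}{\lambda_{n_i}}.
\end{equation}

Kingman's coalescent is the case $\Lambda=\delta_0$. For $a,b>0$, the law $\Beta(a,b)$ has density proportional to $x^{a-1}(1-x)^{b-1}$, and $\Beta(1,1)$ gives the Bolthausen--Sznitman coalescent. For $\Lambda=\Beta(a,b)$ we have $\lambda_{n,k}=(a)_{k-2}(b)_{n-k}/(a+b)_{n-2}$, and we set
\begin{equation}\label{eq:Phi}
\Phi(0)=0,\qquad \Phi(s)=\lambda_{s+1}\frac{(a+b)_{s-1}}{(b)_s}\quad\text{for integers } s\geq1.
\end{equation}
The properties of $\Phi$ that we need are collected in Lemma~\ref{lem:Phi}.

\subsection{Branching populations}

An \emph{environment} is a finite sequence $e=(f_1,\dots,f_m)$ of probability generating functions with $f_j(0)<1$. Generation $-m$ has one individual, and the individuals of generation $-j$ reproduce independently with generating function $f_j$. Let $Z$ be the size of generation $0$.

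Fix $\gamma\in[0,1]$, use the convention $0^\gamma=0$, and assume that $\E_e[Z^\gamma]<\infty$. We weight the law of the tree by $Z^\gamma/\E_e[Z^\gamma]$ and draw an i.i.d.\ uniform sequence of individuals from generation $0$. Let $\Pi_0$ be the partition into singletons. For $j\geq1$, two indices are in the same block of $\Pi_j$ if their individuals have the same ancestor in generation $-(j\wedge m)$.

Finally the environment, including its length, is drawn from an arbitrary law $\mathbf P$. We call $\Pi$ a \emph{$\gamma$-biased branching genealogy}.

\begin{definition}
The $\Lambda$-coalescent is \emph{$\gamma$-attainable up to time change} if there are $\gamma$-biased branching genealogies $\Pi^N$ whose histories on $[n]$ converge in law, for every $n$, to that of the $\Lambda$-coalescent.

It is \emph{$\gamma$-attainable in its own time scale} if there are such $\Pi^N$, and non-decreasing integer-valued maps $j_N$, for which $(\Pi^N_{j_N(t)},t>0)$ converges to the $\Lambda$-coalescent in finite-dimensional distributions. The maps $j_N$ may be random, provided that they are independent of the population given the environment. We then regard them as part of the environment.
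\end{definition}

\begin{remark}
The law $f_m$ allows any random initial size. Annealed and quenched conditioning differ only by the choice of $\mathbf P$. Continuous-time Galton--Watson processes are covered by discretizing time. So are CSBPs, because the ancestors of a Poisson sample form a Galton--Watson process in a varying environment \cite{FMM19}. When $Z\to\infty$, sampling without replacement gives the same limits. The case $\gamma=1$ includes (sub)critical processes of finite mean conditioned on non-extinction in the distant future. It also includes processes conditioned to explode at a given later time, for which the weight is proportional to $Zs^{Z}$ for some $s<1$.
\end{remark}

\begin{lemma}\label{lem:closed}
\begin{enumerate}
\item[(i)] Both forms of attainability are preserved under weak limits of $\Lambda$, and when $\gamma$ is increased.
\item[(ii)] Suppose that $(\Pi^N_{j_N(t)},t>0)$ converges in finite-dimensional distributions to a coalescent which starts from singletons and whose histories have the same laws as those of the $\Lambda$-coalescent. Then the $\Lambda$-coalescent is $\gamma$-attainable up to time change.
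\end{enumerate}
\end{lemma}

\begin{proof}
(i) The rates are continuous in $\Lambda$, so the first claim follows from a diagonal argument. Since paths are monotone, it is enough to consider rational times. For $\gamma<\gamma'$, write
\[
Z^\gamma=\frac{Z^{\gamma'}}{\Gamma(\gamma'-\gamma)}\int_0^\infty c^{\gamma'-\gamma-1}e^{-cZ}\dd c.
\]
Weighting the tree by $e^{-cZ}$ amounts to replacing $f_j(s)$ by $f_j(s_{j-1}s)/s_j$, where $s_0=e^{-c}$ and $s_j=f_j(s_{j-1})$. Hence a $\gamma$-biased genealogy is a $\gamma'$-biased one in another random environment.

(ii) Keep only finitely many generations $j_N(t_1)\leq\dots\leq j_N(t_r)$, and the root. This gives again a branching genealogy, whose generating functions are compositions of the original ones. Let $N\to\infty$, then let the $t_i$ become dense in $(0,\infty)$.
\end{proof}

\section{Branching genealogies as moment sequences}\label{sec:mom}

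In this section we express the law of $\Pi$ through moments. We derive an inequality, and then extend the formula to flows of subordinators.

Given an environment, set $g_1(u)=1-f_1(e^{-u})$ and $g_j(q)=1-f_j(1-q)$ for $j\geq2$. For $u>0$, let $q_0(u)=u$ and $q_j=g_j\circ q_{j-1}$, and define
\begin{equation}\label{eq:R}
R_{j,k}=\big(u\,q_{j-1}'(u)\big)^{k-1}\,\frac{|g_j^{(k)}(q_{j-1}(u))|}{g_j'(q_{j-1}(u))},\qquad k\geq1.
\end{equation}
These are non-negative functions of $(u,e)$, and $R_{j,1}=1$. Let $\pi=(\pi_0,\dots,\pi_m)$ be a possible value of $\Pi$ on $[n]$. For a block $B$ of $\pi_j$, let $k_B$ be the number of blocks of $\pi_{j-1}$ that it contains, and put $R(\pi)=\prod_{j\geq1}\prod_{B\in\pi_j}R_{j,k_B}$. Finally let
\[
\M(\dd u,\dd e)=\frac{u^{-\gamma}q_m'(u)}{\Gamma(2-\gamma)\,\E_e[Z^\gamma]}\,\dd u\,\mathbf P(\dd e).
\]
The next formula is a rearrangement of those of \cite{Joh19,JL23}. What matters to us is that $\M$ does not depend on $n$.

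\begin{proposition}\label{prop:mom}
For $n\geq2$,
\[
\P(\Pi_{|[n]}=\pi)=\frac{\M[R(\pi)]}{(2-\gamma)_{n-2}}.
\]
The same holds when $\pi$ depends on the environment. If $\gamma<1$, then $\M$ has total mass $1/(1-\gamma)$.
\end{proposition}

\begin{proof}
Fix $e$, and let $N(\pi)$ be the number of $n$-tuples of individuals of generation $0$ with genealogy $\pi$. We claim that
\[
\E_e[N(\pi)e^{-uZ}]=\prod_{j=1}^m\prod_{B\in\pi_j}|g_j^{(k_B)}(q_{j-1})|.
\]
For $m=1$ both sides equal $\E_e[Z^ne^{-uZ}]$. For $m\geq2$, the $k$ blocks of $\pi_{m-1}$ must be assigned to distinct children of the root, and each other child contributes $1-q_{m-1}$. This gives the factor $f_m^{(k)}(1-q_{m-1})=|g_m^{(k)}(q_{m-1})|$, and the claim follows by induction.

Let $n_j$ be the number of blocks of $\pi_j$, so that $n_0=n$ and $n_m=1$. As $g_j'(q_{j-1})=q_j'/q_{j-1}'$, the product equals
\[
R(\pi)\prod_{j=1}^m(q_j'/q_{j-1}')^{n_j}(uq_{j-1}')^{n_j-n_{j-1}}=R(\pi)\,u^{1-n}q_m'.
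\]
Integrate against $u^{n-\gamma-1}\dd u/\Gamma(n-\gamma)$. The left-hand side of the claim becomes $\E_e[N(\pi)Z^{\gamma-n}]$, which proves the formula. When $\gamma<1$, the same computation with $n=1$ gives the total mass.
\end{proof}

Let $r\geq2$, and let $j\leq j'$ be two generations, which may depend on the environment. For $i=0,1,2$, consider the first $r+i$ individuals. Let $A_i$ be the event that they lie in distinct blocks of $\Pi_j$, and that $\Pi_{j'}$ divides them into the $i$ pairs $\{1,2\},\dots,\{2i-1,2i\}$ and singletons.

\begin{corollary}\label{cor:ineq}
Every $\gamma$-biased branching genealogy satisfies
\[
(r+1-\gamma)\,\P(A_2)\,\P(A_0)\geq(r-\gamma)\,\P(A_1)^2.
\]
\end{corollary}

\begin{proof}
Let $\xi=\sum_{j<l\leq j'}R_{l,2}$. Let $V$ be the sum, over all the ways in which $r$ blocks can merge after generation $j'$, of the corresponding products of $R$'s. Then $\P(A_i)=\M[\xi^iV]/(2-\gamma)_{r+i-2}$, and the Cauchy--Schwarz inequality applies.
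\end{proof}

For the constructions it is convenient to work with continuous masses. A \emph{chain} is a sequence $(\phi_1,\dots,\phi_m)$ of functions on $(0,\infty)$ with positive, completely monotone derivatives, such that the functions $q_j=\phi_j\circ\dots\circ\phi_1$ are well defined and finite at $0+$. Laplace exponents of subordinators are examples. We define $R_{j,k}$ by \eqref{eq:R}, with $\phi_j$ in place of $g_j$.

\begin{lemma}\label{lem:chain}
Let $\gamma<1$, and let $\mathbf Q$ be a $\sigma$-finite measure on chains of length $m$. Assume that the measure $u^{-\gamma}q_m'(u)\,\dd u\,\dd\mathbf Q$ is finite and non-zero, and let $\overline\M$ be its normalization. Then there are $\gamma$-biased branching genealogies $\Pi^K$ such that, for all $n$ and $\pi$,
\[
\liminf_{K\to\infty}\P(\Pi^K_{|[n]}=\pi)\geq\frac{\overline\M[R(\pi)]}{(1-\gamma)_{n-1}}.
\]
\end{lemma}

\begin{proof}
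Let $\Delta_j=q_j(K)-q_j(0+)$ and
\[
f_j(s)=\frac{q_j(K)-\phi_j\big(q_{j-1}(K)-s\Delta_{j-1}\big)}{\Delta_j}.
\]
This function has non-negative derivatives, $f_j(0)=0$ and $f_j(1-)=1$, so it is a generating function. For an unkilled subordinator, it is that of the block sizes of a Poisson box \cite{FMM19}.

Put $\ell_K(u)=K(1-e^{-u/K})$. The $j$th composition associated with this environment, evaluated at $u/K$, is an affine function of $q_j(\ell_K(u))$. The quantities \eqref{eq:R} are unchanged by affine maps and by a scaling of $u$. Hence they coincide with those of the chain $(\phi_1\circ\ell_K,\phi_2,\dots,\phi_m)$, which we denote by $R^K_{j,k}$, and $R^K_{j,k}\to R_{j,k}$ pointwise.

Draw the chain with density proportional to $\int u^{-\gamma}(q_m\circ\ell_K)'\dd u$ with respect to $\mathbf Q$. By Proposition~\ref{prop:mom},
\[
(1-\gamma)_{n-1}\,\P(\Pi^K_{|[n]}=\pi)=\frac{\iint u^{-\gamma}(q_m\circ\ell_K)'\,R^K(\pi)\,\dd u\,\dd\mathbf Q}{\iint u^{-\gamma}(q_m\circ\ell_K)'\,\dd u\,\dd\mathbf Q}.
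\]
Since $\ell_K(u)\leq u$, the denominator is at most $\iint u^{-\gamma}q_m'\,\dd u\,\dd\mathbf Q$. Fatou's lemma applies to the numerator.
\end{proof}

\section{Classification up to time change}\label{sec:tree}

We now state the main result.

\begin{theorem}\label{thm:tree}
Let $\gamma\in[0,1]$. The $\Lambda$-coalescent is $\gamma$-attainable up to time change if and only if $\Lambda=\delta_0$, or $\Lambda=\Beta(a,b)$ with
\[
1\leq a+b\leq2\qquad\text{and}\qquad b\geq1-\gamma.
\]
\end{theorem}

\begin{remark}
By Lemma~\ref{lem:closed}(ii), no other $\Lambda$-coalescent can be obtained by taking a scaling limit of branching genealogies and then changing time. The time change may depend in any way on the population and on the sample, as long as it keeps distinct mergers distinct.
\end{remark}

In the rest of this section we assume that the $\Lambda$-coalescent is $\gamma$-attainable up to time change. We prove the necessity of the conditions in four lemmas.

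\subsection{A random increasing path}

Consider words $w=k_1\cdots k_\ell$ in the letters $2,3,4$. We write $2^p$ for the letter $2$ repeated $p$ times. The weight of $w$ is $|w|=\sum_i(k_i-1)$. Define
\[
S(w)=(2-\gamma)_{|w|}\prod_{i=1}^\ell\frac{\lambda_{n_i,k_i}}{\lambda_{n_i}},\qquad n_i=2+\sum_{j\geq i}(k_j-1).
\]
The product is the probability of a simple history with merger sizes $k_1,\dots,k_\ell,2$. The Markov property of the coalescent takes the form
\begin{equation}\label{eq:markov}
S(vw)\,S(w')=S(vw')\,S(w)\qquad\text{whenever }|w|=|w'|.
\end{equation}

\begin{lemma}\label{lem:path}
There is a random continuous path $X=(X_2,X_3,X_4)$, which starts from $0$, has non-decreasing coordinates and is eventually constant, such that for every word $w$,
\[
\E\int_{s_1>\dots>s_\ell}\dd X_{k_1}(s_1)\cdots\dd X_{k_\ell}(s_\ell)=S(w).
\]
\end{lemma}

\begin{proof}
Let $\M_N$ be the measure associated with $\Pi^N$. Define a measure $\widetilde\P_N$ on triples $(u,e,J)$ by $\widetilde\E_N[F]=\M_N[\sum_JR_{J,2}F(\cdot,J)]$. By Proposition~\ref{prop:mom} with $n=2$, it is a probability measure. Set
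\[
I_w=\sum_{j_1<\dots<j_\ell<J}R_{j_1,k_1}\cdots R_{j_\ell,k_\ell}.
\]
The same proposition shows that $\widetilde\E_N[I_w]$ is $(2-\gamma)_{|w|}$ times the probability of a given simple history with merger sizes $k_1,\dots,k_\ell,2$. Thus $\widetilde\E_N[I_w]\to S(w)$.

Expanding $I_w^2$ gives a bounded number of sums of the same kind, in which each generation carries one or two factors. At least two blocks are present after each generation $j<J$, so two mergers can take place in it. Each of these sums is therefore the sum of $R(\pi)/R_{J,2}$ over the $\pi$ having a given history and their last merger in generation $J$. Its expectation is at most $(2-\gamma)_{2|w|}$. Hence $I_w$ is bounded in $L^2$, uniformly in $N$.

In the same way, $\widetilde\E_N[\sum_{j<J}R_{j,k}^2]$ is a constant times the probability of a history which is not simple, so it tends to $0$. It follows that $\epsilon_N=\max_{j<J}(R_{j,2}+R_{j,3}+R_{j,4})$ tends to $0$ in probability.

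Let $X^N$ be the piecewise linear path with successive increments $(R_{j,2},R_{j,3},R_{j,4})$, for $j=J-1,\dots,1$. It runs at unit speed for the $\ell^1$-norm and is then stopped. Its length $L_N=I_2+I_3+I_4$ is tight, so $X^N$ converges in law, for the uniform norm, along a subsequence. The iterated integral of $X^N$ indexed by $w$ differs from $I_w$ by at most $\ell\epsilon_NL_N^{\ell-1}$. Iterated integrals are continuous on the set of continuous non-decreasing bounded paths. The lemma follows by uniform integrability.
\end{proof}

Let $H=X_2(\infty)$ and $\beta_n=\prod_{i=2}^n\lambda_{i,2}/\lambda_i$. An iterated integral of $p$ copies of $\dd X_2$ over an interval is the $p$th power of the increment of $X_2$, divided by $p!$. Hence
\begin{align}
\E[H^p]&=p!\,S(2^p)=p!\,(2-\gamma)_p\,\beta_{p+2},\label{eq:H}\\
M_k(p):=\E\int X_2^p\,\dd X_k&=p!\,S(k2^p)=p!\,(2-\gamma)_{p+k-1}\,\frac{\lambda_{p+k+1,k}}{\lambda_{p+k+1}}\,\beta_{p+2}.\label{eq:M}
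\end{align}
There are $n!(n-1)!/2^{n-1}$ binary histories on $[n]$, each of probability $\beta_n$. Thus $\E[H^p]\leq2^p$, and $H\leq2$ almost surely.

We now use $X_2$ as a clock. The next lemma is the key step. It identifies the two-point correlations of the path.

\begin{lemma}\label{lem:corr}
The image of $\dd X_k$ under $X_2$ has a density $r_k$, which vanishes outside $[0,H]$ and satisfies $\E\int r_k^2<\infty$. In particular $r_2=\ind{[0,H]}$. Moreover, for $k,l\in\{2,3,4\}$, every integer $p\geq0$, every $h\geq0$ and every bounded measurable $g$,
\begin{multline}\label{eq:corr}
\E\int g(H-y)\,r_k(y)\,r_l(y-h)\,(y-h)^p\,\dd y\\
=\frac{M_l(p)}{M_2(p+l-2)}\;\E\int_h^\infty g(H-y)\,r_k(y)\,(y-h)^{p+l-2}\,\dd y.
\end{multline}
\end{lemma}

\begin{proof}
Write $y_1=X_2(s_1)$ and $y_2=X_2(s_2)$. By Lemma~\ref{lem:path},
\[
\E\iint_{s_1>s_2}(H-y_1)^i(y_1-y_2)^jy_2^p\,\dd X_k(s_1)\,\dd X_l(s_2)=i!\,j!\,p!\,S(2^ik2^jl2^p).
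\]
Apply \eqref{eq:markov} with $v=2^ik2^j$, $w=l2^p$ and $w'=2^{p+l-1}$. For monomials $g$ and $f$, we obtain
\begin{multline}\label{eq:corr0}
\E\iint_{s_1>s_2}g(H-y_1)f(y_1-y_2)\,y_2^p\,\dd X_k(s_1)\,\dd X_l(s_2)\\
=\frac{M_l(p)}{M_2(p+l-2)}\;\E\int g(H-y_1)\int_0^{y_1}f(y_1-y)\,y^{p+l-2}\,\dd y\;\dd X_k(s_1).
\end{multline}
A finite measure on $[0,2]^2$ is determined by its moments, so \eqref{eq:corr0} holds for all bounded measurable $g$ and $f$.

Let $\xi_k$ be the image of $\dd X_k$ under $X_2$. Take $k=l$, $p=0$, $g=1$ and $f=\ind{[0,\epsilon]}$. Since $X_k$ is continuous, we get $\E[\xi_k\otimes\xi_k(|y-y'|\leq\epsilon)]\leq C\epsilon$. It follows that $\E\|\xi_k*\epsilon^{-1}\ind{[0,\epsilon]}\|_2^2\leq C$. By Fatou's lemma and weak compactness in $L^2$, the measure $\xi_k$ has a density $r_k$ with $\E\|r_k\|_2^2\leq C$.

Now \eqref{eq:corr0} gives \eqref{eq:corr} for almost every $h>0$. Both sides of \eqref{eq:corr} are continuous in $h\geq0$, by continuity of translations in $L^2$ and dominated convergence.
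\end{proof}

\subsection{Identification of $\Lambda$}

At $h=0$ the left-hand side of \eqref{eq:corr} is symmetric in $k$ and $l$. This alone forces a Beta law. The end of the argument is akin to Johnson's characterization of Dirichlet priors, see Zabell \cite{Zab82}.

\begin{lemma}\label{lem:beta}
Either $\Lambda=\delta_0$, or $\Lambda=\Beta(a,b)$ for some $a,b>0$.
\end{lemma}

\begin{proof}
Take $g=1$ and $h=0$ in \eqref{eq:corr}, and use \eqref{eq:M}. With $n=p+k+l-1$,
\[
\E\int r_kr_l\,y^p\,\dd y=\frac{M_l(p)M_k(p+l-2)}{M_2(p+l-2)}=p!\,(2-\gamma)_{n-2}\,\frac{\beta_{p+2}}{\lambda_n}\cdot\frac{\lambda_{n,k}\,\lambda_{p+l+1,l}}{\lambda_{p+l+1,2}}.
\]
Assume that $\Lambda\neq\delta_0$, so that all the numbers $\mu_{i,j}=\int x^i(1-x)^j\Lambda(\dd x)$ are positive. Compare $(k,l)=(3,4)$ with $(k,l)=(4,3)$, and put $j=p+1$. This gives
\[
\frac{\mu_{1,j+2}\,\mu_{2,j}}{\mu_{0,j+2}}=\frac{\mu_{2,j+1}\,\mu_{1,j}}{\mu_{0,j+1}},\qquad j\geq1.
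\]
In other words, $c=\mu_{2,j}\mu_{0,j+1}/(\mu_{1,j}\mu_{1,j+1})$ does not depend on $j\geq1$.

Let $e_j=\mu_{1,j}/\mu_{0,j}\in(0,1)$. From $\mu_{2,j}=\mu_{1,j}-\mu_{1,j+1}$ and $\mu_{0,j+1}=\mu_{0,j}-\mu_{1,j}$, we get
\[
c=1+\frac1{e_{j+1}}-\frac1{e_j}.
\]
Thus $(1/e_j,j\geq1)$ is an arithmetic progression, and $c\geq1$ since it stays positive. The ratios $\mu_{0,j+1}/\mu_{0,j}=1-e_j$, $j\geq1$, determine the measure $(1-x)\Lambda(\dd x)$ up to a constant factor.

If $c>1$, then $1-e_j=(b+j)/(a+b+j)$ with $a=1/(c-1)$ and some $b>-1$. Hence $(1-x)\Lambda(\dd x)$ is proportional to $x^{a-1}(1-x)^b\dd x$. As $\Lambda$ is a probability measure on $[0,1)$, we have $b>0$ and $\Lambda=\Beta(a,b)$.

If $c=1$, then $\Lambda=\delta_x$ with $x=e_1\in(0,1)$. By \eqref{eq:H},
\[
\frac{\E[H^p]}{\E[H^{p-1}]}=p\,(p+1-\gamma)\,\frac{(1-x)^p}{\lambda_{p+2}}\longrightarrow0.
\]
This is impossible, because these ratios are positive and non-decreasing.
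\end{proof}

\subsection{Constraints on the parameters}

\begin{lemma}\label{lem:constr}
If $\Lambda=\Beta(a,b)$, then $b\geq1-\gamma$ and $1\leq a+b\leq2$.
\end{lemma}

\begin{proof}
For $i=0,1,2$, let $\eta_i=r_{i+2}/(a)_i$. Formula \eqref{eq:M} becomes
\[
\E\int\eta_i\,y^p\,\dd y=\kappa_p\,\omega_{p+i},\qquad \kappa_p=p!\,(b)_{p+1}\,\beta_{p+2},\qquad\omega_s=\frac{(2-\gamma)_{s+1}}{(a+b)_{s+1}\,\lambda_{s+3}}.
\]
Hence \eqref{eq:corr} reads
\begin{equation}\label{eq:eta}
\E\int g(H-y)\,\eta_{i'}(y)\,\eta_i(y-h)\,(y-h)^p\,\dd y=\frac{\kappa_p}{\kappa_{p+i}}\,\E\int_h^\infty g(H-y)\,\eta_{i'}(y)\,(y-h)^{p+i}\,\dd y.
\end{equation}
Take $h=0$ and apply this twice to $\eta_1^2$ and once to $\eta_2$. Both $\E\int g(H-y)\eta_1^2y^p\dd y$ and $\E\int g(H-y)\eta_2y^p\dd y$ are found to equal $(\kappa_p/\kappa_{p+2})\,\E\int g(H-y)\eta_0y^{p+2}\dd y$. As $p$ is arbitrary, for all bounded measurable $g$ and $f$,
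\begin{equation}\label{eq:square}
\E\int g(H-y)f(y)\,\eta_1(y)^2\,\dd y=\E\int g(H-y)f(y)\,\eta_2(y)\,\dd y.
\end{equation}

We first look at the end of the path. Let $g_\epsilon=\epsilon^{-1}\ind{[0,\epsilon]}$. By \eqref{eq:eta} with $i'=h=p=0$, and by \eqref{eq:H}, we have for $i=1,2$
\[
\E\int g_\epsilon(H-y)\,\eta_i(y)\,\dd y\underset{\epsilon\to0}{\longrightarrow}\frac{\kappa_0}{\kappa_i}\E[H^i]=\frac{(2-\gamma)_i}{(b+1)_i}.
\]
For $i=0$ the left-hand side is at most $1$. The Cauchy--Schwarz inequality and \eqref{eq:square} give
\[
\Big(\frac{2-\gamma}{b+1}\Big)^2\leq\frac{(2-\gamma)(3-\gamma)}{(b+1)(b+2)},
\]
which means that $b\geq1-\gamma$.

We then look at the increments of $\eta_1$. For $i=0,1,2$, let
\[
C_i(h)=\E\int\eta_{2-i}(y)\,\eta_i(y-h)\,(y-h)\,\dd y.
\]
Expand the square below and apply \eqref{eq:square} twice. The first time, take $g=1$ and $f(y)=(y-h)_+$. The second time, after a translation by $h$, take $g=\ind{(h,\infty)}$ and $f(y)=y$. We get
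\[
0\leq\E\int_{h<y<H}\big(\eta_1(y)-\eta_1(y-h)\big)^2(y-h)\,\dd y=C_0(h)-2C_1(h)+C_2(h).
\]
Since $\lambda_{s+2,2}=(b)_s/(a+b)_s$, we have $s\kappa_{s-1}/\kappa_s=\Phi(s+1)$ for $s\geq1$. So \eqref{eq:eta} yields, as $h\to0$,
\[
C_i(h)=\frac{\kappa_1}{\kappa_{i+1}}\Big(\kappa_{i+1}\omega_3-h(i+1)\kappa_i\omega_2\Big)+o(h)=\kappa_1\omega_3-h\,\kappa_1\omega_2\,\Phi(i+2)+o(h).
\]
Therefore $\Phi(2)-2\Phi(3)+\Phi(4)\leq0$. By Lemma~\ref{lem:Phi}(ii), this means that $(a+b-2)(a+b-1)\leq0$.
\end{proof}

\section{Construction from stable flows}\label{sec:con}

We now show that the coalescents listed in Theorem~\ref{thm:tree} are attainable. In this section we assume that
\begin{equation}\label{eq:open}
\gamma<1,\qquad a>0,\quad a\neq1,\qquad1<a+b<2,\qquad b>1-\gamma.
\end{equation}
Let $\alpha=2-a$, so that $\alpha\in(0,1)\cup(1,2)$ and $\alpha-1<b<\alpha$. Let $\Psi(q)=\varepsilon q^\alpha$, where $\varepsilon$ is the sign of $\alpha-1$, and let $v_t$ solve $\partial_tv_t=-\Psi(v_t)$ with $v_0(q)=q$. These are the Laplace exponents of the flow of subordinators associated with the $\alpha$-stable CSBP \cite{BLG00,FMM19}. In particular $v_t'$ is completely monotone.

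Our chains begin with the map $u\mapsto1+u$ and end with a primitive of $q\mapsto q^{-b}$. In between, they consist of short steps $v_\delta$ and of translations $q\mapsto q+c$. Denote by $q$ the value of the composition at an intermediate stage, by $q'$ its derivative in $u$, and set $Y=uq'/q$. The density in Lemma~\ref{lem:chain} is $u^{-\gamma}q'q^{-b}$, evaluated just before the last map. Along the flow we use Lamperti's clock $\dd\tau=q^{\alpha-1}\dd t$. The two kinds of steps act as follows.
\begin{itemize}
\item[-] Running the flow for a duration $\tau$ of this clock multiplies $q$ by $e^{-\varepsilon\tau}$ and $q'$ by $e^{-\varepsilon\alpha\tau}$. It thus multiplies $Y$ by $e^{-|\alpha-1|\tau}$, and $q'q^{-b}$ by $e^{-\varepsilon(\alpha-b)\tau}$. For a step $v_\delta$ and $k\geq2$, locally uniformly in $(q,Y)$,
\begin{equation}\label{eq:step}
R_{j,k}=(uq')^{k-1}|\Psi^{(k)}(q)|\,\delta+O(\delta^2)=\alpha|\alpha-1|\,(a)_{k-2}\,Y^{k-1}q^{\alpha-1}\delta+O(\delta^2).
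\end{equation}
\item[-] A translation by $c=\theta q$ multiplies $Y$ by $(1+\theta)^{-1}$, and $q'q^{-b}$ by $(1+\theta)^{-b}$. It has $R_{j,k}=0$ for $k\geq2$.
\end{itemize}
When $u$ has density proportional to $u^{-\gamma}(1+u)^{-b}$, the initial value $Y_0=u/(1+u)$ has law $\Beta(1-\gamma,b+\gamma-1)$, so that
\begin{equation}\label{eq:Y0}
\E[Y_0^s]=\frac{(1-\gamma)_s}{(b)_s}.
\end{equation}

\begin{lemma}\label{lem:levy}
There are a subordinator $\xi$, independent of $Y_0$ and with Laplace exponent equal to $\alpha|\alpha-1|\Phi$ on the integers, and random times $\zeta_r\uparrow\infty$, with the following property. Set $Y_\tau=Y_0e^{-\xi_\tau}$. For each $r$ there is a sequence of $\gamma$-biased branching genealogies along which the probability of any simple history on $[n]$, with merger sizes $k_1,\dots,k_\ell$, has lower limit at least
\begin{equation}\label{eq:lower}
\frac1{(1-\gamma)_{n-1}}\;\E\int_{0<\tau_1<\dots<\tau_\ell<\zeta_r}\prod_{i=1}^\ell\alpha|\alpha-1|\,(a)_{k_i-2}\,Y_{\tau_i}^{k_i-1}\,\dd\tau_i.
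\end{equation}
\end{lemma}

\begin{proof}
\emph{The case $\alpha>1$.} For $i=1,\dots,r$, run the flow for a time $t_i$, cut into $N$ equal steps, and then translate by $c_i$. Take
\[
\mathbf Q=\prod_{i=1}^r c_i^{\alpha-2}\,\dd c_i\,\dd t_i\quad\text{on }(0,\infty)^{2r}.
\]
For fixed $u$, change variables to the Lamperti durations $\sigma_i$ and the relative jumps $\theta_i$. If $q$ is the value just before the $i$th translation, then $\dd t_i=q^{1-\alpha}\dd\sigma_i$ and $c_i=\theta_iq$. Therefore $\mathbf Q=\prod_i\theta_i^{\alpha-2}\dd\theta_i\,\dd\sigma_i$, and the measure of Lemma~\ref{lem:chain} is
\[
u^{-\gamma}(1+u)^{-b}\,\dd u\;\prod_{i=1}^re^{-(\alpha-b)\sigma_i}\,\dd\sigma_i\;\theta_i^{\alpha-2}(1+\theta_i)^{-b}\,\dd\theta_i.
\]
It is finite by \eqref{eq:open}, and does not depend on $N$. After normalization all these variables are independent. The $\sigma_i$ are exponential with rate $\alpha-b$, and $(1+\theta_i)^{-1}$ has law $\Beta(b-\alpha+1,\alpha-1)$. Thus $\log(Y_0/Y)$ is a subordinator stopped at the time $\zeta_r$ of its $r$th jump. Its Laplace exponent is
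\[
(\alpha-1)s+(\alpha-b)\Big(1-\frac{(b-\alpha+1)_s}{(b)_s}\Big),
\]
which equals $\alpha(\alpha-1)\Phi(s)$ by Lemma~\ref{lem:Phi}(iii).

Let $N\to\infty$. By \eqref{eq:step}, the sum of $\prod_iR_{j_i,k_i}$ over the intermediate steps $j_1<\dots<j_\ell$ converges to the integral in \eqref{eq:lower}. We conclude by Lemma~\ref{lem:chain}, Fatou's lemma and a diagonal argument.

\smallskip
\emph{The case $\alpha<1$.} An integration by parts shows that, for $z>0$,
\[
\int_0^\infty\big(1-(1+\theta)^{-z}\big)\theta^{\alpha-2}\,\dd\theta=\frac{\Gamma(\alpha)\,\Gamma(z+1-\alpha)}{(1-\alpha)\,\Gamma(z)}.
\]
Choose $\kappa>0$ so that $\kappa$ times this integral equals $\alpha-b$ at $z=b$. Let $\mathbf Q$ be the law of a driftless subordinator $C$ with L\'evy measure $\kappa c^{\alpha-2}\dd c$. Consider the solution of
\[
q(t)=1+u+\int_0^tq(s)^\alpha\,\dd s+C(t).
\]
In Lamperti's clock, $\log q$ has unit drift and jumps $\log(1+\theta)$, where the $\theta$'s form a Poisson process with intensity $\kappa\theta^{\alpha-2}\dd\theta$. We have
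\[
q'q^{-b}=(1+u)^{-b}\;e^{(\alpha-b)\tau}\prod(1+\theta)^{-b},
\]
where the product runs over the jumps up to time $\tau$. By the choice of $\kappa$, this is $(1+u)^{-b}$ times an exponential martingale with mean one.

Let $\zeta_r$ be the value of the clock at time $t=r$. It is a stopping time, bounded by $r$ because $q\geq1$. Normalize the measure $u^{-\gamma}q'(r)q(r)^{-b}\dd u\,\dd\mathbf Q$. Then $u$ has the density used in \eqref{eq:Y0}. Given $u$, and up to time $\zeta_r$, the $\theta$'s form a Poisson process with intensity $\kappa\theta^{\alpha-2}(1+\theta)^{-b}\dd\theta$. Hence $\log(Y_0/Y)$ is a stopped subordinator with Laplace exponent
\[
(1-\alpha)s+(\alpha-b)\Big(\frac{(b-\alpha+1)_s}{(b)_s}-1\Big)=\alpha(1-\alpha)\Phi(s).
\]
Also $\zeta_r\uparrow\infty$, since $t=\int q^{1-\alpha}\dd\tau$ is finite for every finite $\tau$.

To obtain finite chains, let $\delta=r/N$. For $j=1,\dots,N$, apply $v_\delta$ and then translate by $C(j\delta)-C((j-1)\delta)$. This amounts to replacing $C(t)$ by $C(\delta\lfloor t/\delta\rfloor)$ in the equation above. The map $q\mapsto q^\alpha$ is Lipschitz on $[1,\infty)$. By Gronwall's lemma, the approximate solution converges boundedly to $q(t)$, for almost every $t\le r$ and for $t=r$. So does its derivative in $u$, which is $\exp(\alpha\int_0^tq^{\alpha-1})$.

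The densities are dominated by $e^{\alpha r}u^{-\gamma}(1+u)^{-b}$, so their total masses converge. We conclude as in the first case.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Necessity is the combination of Lemmas~\ref{lem:beta} and~\ref{lem:constr}.

For sufficiency, first assume \eqref{eq:open}, and let $r\to\infty$ in \eqref{eq:lower}. The increment of $\xi$ between $\tau_{i-1}$ and $\tau_i$ appears with the coefficient $\sum_{j\geq i}(k_j-1)=n_i-1$. By \eqref{eq:Y0} and Lemma~\ref{lem:Phi}(i), the limit is
\[
\frac{\E[Y_0^{n-1}]}{(1-\gamma)_{n-1}}\prod_{i=1}^\ell\frac{(a)_{k_i-2}}{\Phi(n_i-1)}=\prod_{i=1}^\ell\frac{\lambda_{n_i,k_i}}{\lambda_{n_i}}.
\]
A diagonal argument gives one sequence of genealogies along which each simple history has probability at least \eqref{eq:hist} in the lower limit. These numbers add up to one for each $n$, so the histories converge in law.

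For $\gamma<1$, every other law in the statement, including $\delta_0$, is a weak limit of Beta laws satisfying \eqref{eq:open}. Every law listed for $\gamma=1$ is listed for some $\gamma<1$. Lemma~\ref{lem:closed}(i) completes the proof.
\end{proof}

\section{Coalescents in their own time scale}\label{sec:time}

We now keep track of the merger times.

\begin{theorem}\label{thm:time}
Let $\gamma\in[0,1]$. The $\Lambda$-coalescent is $\gamma$-attainable in its own time scale if and only if $\Lambda=\Beta(1,b)$ with $1-\gamma\leq b\leq1$. In particular, for populations conditioned on survival, the Bolthausen--Sznitman coalescent is the only possible limit among $\Lambda$-coalescents.
\end{theorem}

\begin{proof}
\emph{Necessity.} Apply Corollary~\ref{cor:ineq} to the generations $j_N(s)$ and $j_N(s+h)$, and let $N\to\infty$. For the $\Lambda$-coalescent, as $h\to0$,
\[
\P(A_0)\to e^{-\lambda_rs},\qquad\P(A_1)\sim h\,\lambda_{r+1,2}\,e^{-\lambda_{r+1}s},\qquad\P(A_2)\sim h^2\lambda_{r+2,2}\,\lambda_{r+1,2}\,e^{-\lambda_{r+2}s}.
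\]
Put $d_r=r\lambda_{r+1,2}$. In view of \eqref{eq:incr}, for all $r\geq2$ and $s>0$,
\[
(r+1-\gamma)\,\lambda_{r+2,2}\,e^{-(d_{r+1}-d_r)s}\geq(r-\gamma)\,\lambda_{r+1,2}.
\]
Letting $s\to\infty$ shows that $r\lambda_{r+1,2}$ is non-increasing. Letting $s\to0$ shows that $(r-\gamma)\lambda_{r+1,2}$ is non-decreasing.

If $\gamma=0$, then $r\int(1-x)^{r-1}\Lambda(\dd x)$ is constant for $r\geq2$, so $\Lambda$ is uniform. In general, $\lambda_{r+1,2}$ is of exact order $1/r$. By Lemma~\ref{lem:closed}(ii), $\Lambda$ is one of the laws listed in Theorem~\ref{thm:tree}. For $\delta_0$ we have $\lambda_{r+1,2}=1$, and for $\Beta(a,b)$ this rate is of order $r^{-a}$. Hence $a=1$, and then $1-\gamma\leq b\leq1$.

\smallskip
\emph{Sufficiency.} Let $\gamma<1$ and $1-\gamma<b<1$. For small $\delta$, set $\rho=1-b\delta$ and $\nu=(1-b)(1-\rho)/\rho$, so that $0<\nu<b$. Consider the chain made of $u\mapsto1+u$, then $m$ maps $q\mapsto q^\rho+c_j$, then a primitive of $q^{-b}$. Take $\mathbf Q=\prod_jc_j^{\nu-1}\dd c_j$.

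For fixed $u$, put $c_j=\theta_jq^\rho$, where $q$ is the value to which the $j$th of these maps is applied. The powers of $q$ cancel by the choice of $\nu$, and the measure of Lemma~\ref{lem:chain} is proportional to
\[
u^{-\gamma}(1+u)^{-b}\,\dd u\;\prod_{j=1}^m\theta_j^{\nu-1}(1+\theta_j)^{-b}\,\dd\theta_j.
\]
Thus $\E[(1+\theta_j)^{-s}]=(b-\nu)_s/(b)_s$. With $Y=uq'/q$ as before, $Y_j=\rho Y_{j-1}/(1+\theta_j)$. The $R$'s of the $j$th map are $(1-\rho)_{k-1}Y_{j-1}^{k-1}$, and those of the last map are $(b)_{k-1}Y_m^{k-1}$.

Consider a sequence of partitions with no merger at the initial translation, and with $n_j$ blocks after the $j$th of the $m$ maps. By \eqref{eq:Y0}, the lower bound of Lemma~\ref{lem:chain} equals
\begin{equation}\label{eq:PD}
\prod_{j=1}^m\Bigg(\frac{\rho^{n_j-1}(b-\nu)_{n_j-1}}{(b)_{n_{j-1}-1}}\prod_{B}(1-\rho)_{k_B-1}\Bigg),
\end{equation}
where $B$ runs over the blocks after that map. Each factor is the probability of a Poisson--Dirichlet partition with parameters $(\rho,b-1)$, see \cite[Chapter~3]{Pit06}. The bounds therefore add up to one, and the genealogies converge to a sequence of $m$ independent Poisson--Dirichlet coagulations.

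In one such step, $k$ given blocks out of $n$ merge with probability
\[
\delta\,\frac{(k-2)!\,(b)_{n-k}}{(b+1)_{n-2}}+O(\delta^2),
\]
and simultaneous mergers have probability $O(\delta^2)$. The coefficient of $\delta$ is the rate $\lambda_{n,k}$ of $\Beta(1,b)$. We give each step the duration $\delta$, and let $\delta\to0$ with $m\delta\to\infty$.

For $b=1$ and $\gamma=0$, take the chain made of $m$ maps $q\mapsto q^\rho$ followed by $q\mapsto1-e^{-q}$. Then $Y_j=\rho^j$, the argument of the last map is a standard exponential variable, and \eqref{eq:PD} holds with $\nu=0$. This is the theorem of Bertoin and Le Gall \cite{BLG00} on Neveu's CSBP. The remaining cases follow from Lemma~\ref{lem:closed}(i).
\end{proof}

\section{Examples}\label{sec:ex}

We illustrate the results on the classical coalescents and on the new ones.

\subsection{Kingman and Bolthausen--Sznitman coalescents}

For $r=2$ and $\gamma=0$, Corollary~\ref{cor:ineq} states that $3\P(A_2)\P(A_0)\geq2\P(A_1)^2$. It involves four individuals and two times. For the Bolthausen--Sznitman coalescent it is an equality. For Kingman's coalescent observed at times $s$ and $s+h$, the ratio of the two sides tends to $\frac32e^{-s}$ as $h\to0$, so the inequality fails when $s>\log\frac32$. Therefore the genealogies of four individuals in branching populations conditioned on survival stay at a positive distance from Kingman's coalescent. This holds whatever the offspring laws, and also when Kingman's coalescent is run with a deterministic continuous clock increasing to infinity.

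\subsection{Stable CSBPs and the interior of the strip}

The $\Beta(2-\alpha,\alpha)$-coalescents of \cite{B05} form the edge $a+b=2$. They are attainable without bias exactly when $\alpha\geq1$. For $\alpha<1$ a bias $\gamma\geq1-\alpha$ is needed, which agrees with their appearance under conditioning on the explosion time \cite{HJP26}. The $\Beta(2-\alpha,\alpha-1)$-coalescents of \cite{FH13} form the edge $a+b=1$, and require $\gamma\geq2-\alpha$.

The interior of the strip can be understood as follows. A translation by $c$ weights the population by $e^{-cZ}$, where $Z$ is its size at that moment, and this preserves the branching property. Averaging with the intensity $c^{\alpha-2}\dd c$ produces a potential proportional to $Z^{1-\alpha}$, which is the speed of Lamperti's clock. Such a potential changes $b$ and leaves $a$ unchanged. The intensity cannot be negative, and this is the constraint $a+b\leq2$.

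\bigskip

Two questions are not settled here. The first concerns simultaneous mergers. The list is then longer, since running the Bolthausen--Sznitman coalescent along an independent subordinator gives further attainable coalescents, and we have not determined it. The second concerns measures $\Lambda$ with an atom at $1$, which we have excluded throughout.

\appendix
\section{Intermediary results}

\begin{lemma}\label{lem:Phi}
Let $\Lambda=\Beta(a,b)$, let $\alpha=2-a$, and let $\Phi$ be given by \eqref{eq:Phi}.
\begin{enumerate}
\item[(i)] For every simple history on $[n]$,
\[
\prod_i\frac{\lambda_{n_i,k_i}}{\lambda_{n_i}}=\frac1{(b)_{n-1}}\prod_i\frac{(a)_{k_i-2}}{\Phi(n_i-1)}.
\]
\item[(ii)] For $s\geq0$,
\[
\Phi(s+2)-2\Phi(s+1)+\Phi(s)=\frac{(a+b-2)\,(a+b-1)_s}{(b)_{s+2}}.
\]
\item[(iii)] For $s\geq0$,
\[
\alpha(\alpha-1)\Phi(s)=(\alpha-1)s+(\alpha-b)\Big(1-\frac{(b-\alpha+1)_s}{(b)_s}\Big).
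\]
\end{enumerate}
\end{lemma}

\begin{proof}
With $n_{i+1}=n_i-k_i+1$, we have
\[
\frac{\lambda_{n_i,k_i}}{\lambda_{n_i}}=\frac{(a)_{k_i-2}}{\Phi(n_i-1)}\cdot\frac{(b)_{n_{i+1}-1}}{(b)_{n_i-1}},
\]
and (i) follows by telescoping.

Let $\nabla\Phi(s)=\Phi(s+1)-\Phi(s)$. Equation \eqref{eq:incr} is equivalent to
\[
(b+s)\nabla\Phi(s)=(a-1)\Phi(s)+s+1,\qquad s\geq0.
\]
Taking differences once, and then once more, gives
\[
(b+s+1)\nabla^2\Phi(s)=(a-2)\nabla\Phi(s)+1,\qquad(b+s+2)\nabla^2\Phi(s+1)=(a+b+s-1)\nabla^2\Phi(s).
\]
As $\nabla\Phi(0)=1/b$, we get $\nabla^2\Phi(0)=(a+b-2)/(b)_2$, and (ii) follows by induction.

The two sides of (iii) agree at $s=0$ and $s=1$, and by (ii) they have the same second differences.
\end{proof}

\end{document}
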